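\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the calibration energy identity]{A short proof of the dissipation identity for the calibration energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miura and Rupp proved that the calibration energy satisfies an exact dissipation identity along proper oriented mean curvature flows of any dimension and codimension. We give a short proof based on one explicit shrinking cutoff function. Its time derivative absorbs the energy flux up to an error that decays like any prescribed power of the radius, so that neither uniformly local energies nor Gr\"onwall's inequality are needed. The proof covers singular calibrations and singular initial data, requires only polynomial growth of the initial volume, and recovers the dynamical rigidity of calibrated cones.
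\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A compact mean curvature flow loses volume at the rate $\int|H|^2$. For a noncompact flow this statement is empty, because the volume is infinite. Miura and Rupp \cite{MR} restored it by subtracting a calibration from the volume integrand, and they derived from the resulting identity a series of rigidity theorems for cones and solitons. The purpose of this paper is to give a short proof of their identity in its full generality.

\subsection{Calibration energy}

Let $M^m$ be an oriented manifold without boundary, and let $1\le m<n$. A smooth $m$-form $\phi$ is a \emph{calibration} \cite{HL} if it is closed and $|\phi(\xi)|\le1$ for all simple unit $m$-vectors $\xi$, at every point. (We do not need this bound to be sharp.) If $F\colon M\to\R^n$ is an immersion with unit tangent $m$-vector $\tau$, its \emph{calibration energy} is
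\[
    \E_\phi[F]\coloneqq\int_M e\dd\vol,
    \qquad e\coloneqq1-\phi(\tau)\in[0,2].
\]

\subsection{Energy identity}

A smooth family of immersions $F_t=F(\cdot,t)$ is a \emph{mean curvature flow} if its normal velocity $(\partial_tF)^\perp$ equals the mean curvature vector $H$. It is \emph{proper} if the restriction of $F$ to $M\times I$ is proper for each compact time interval $I$. We write $\mu_t\coloneqq(F_t)_\#\vol$, and $B_R$ for the open ball $B_R(0)\subset\R^n$. Besides finite energy, the only assumption at infinity will be \emph{polynomial volume growth} at the initial time:
\begin{equation}\label{eq:poly}
    \mu_0(B_R)=O(R^d)\quad\text{as }R\to\infty,\text{ for some }d\ge0.
\end{equation}

\begin{theorem}\label{thm:main}
    Let $\phi$ be a calibration on $\R^n$, and let $F\colon M^m\times[0,T)\to\R^n$ be a proper oriented mean curvature flow with \eqref{eq:poly} and $\E_\phi[F_0]<\infty$. Then
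    \begin{equation}\tag{E}\label{eq:E}
        \E_\phi[F_{t_2}]+\int_{t_1}^{t_2}\int_M|H|^2\dd\vol\dd t=\E_\phi[F_{t_1}]
        \qquad\text{whenever }0\le t_1\le t_2<T.
    \end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{MR}, whose hypothesis $\sup_{x}\mu_0(B_1(x))<\infty$ gives \eqref{eq:poly} with $d=n$. Theorem~\ref{thm:general} below likewise contains the singular versions \cite[Theorem~2.2 and Corollary~2.6]{MR}.

The proof in \cite{MR}, which appears to be the only one so far, localizes the energy by static cutoffs. It takes the supremum of the energy, and of the dissipation, over all balls of radius $R$, compares the radii $2R$ and $R$ by a covering argument, and applies Gr\"onwall's inequality. The finiteness of these suprema comes from a second covering argument, iterated over short time intervals. For singular data, \cite{MR} also uses the equivalence of weak and flat convergence of integral currents, and a separate proposition for initial data attained only along a sequence of times.

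None of these steps occurs here. We test the local energy balance with a high power $\psi_R^k$ of the function
\begin{equation}\label{eq:psi}
    \psi_R(x,t)\coloneqq\Big(1-\frac{|x|^2}{R^2}-\frac tR\Big)_+ .
\end{equation}
Parabolic scaling would suggest $t/R^2$ in place of $t/R$. The larger term still disappears as $R\to\infty$, but it makes the time derivative of $\psi_R^k$, together with half of the dissipation, dominate the energy flux outside the thin layer $\{0<\psi_R<4k/R\}$. In that layer the cutoff has size $O(R^{-k})$, which beats any fixed polynomial volume growth once $k$ is large. The same function \eqref{eq:psi} also propagates the volume growth.

Several ingredients are due to others. Lemma~\ref{lem:balance} is a reformulation of \cite[Lemmas~2.3 and 2.4]{MR} with a shorter proof. In the singular case, the mollification of the calibration and the cutoff near the boundary of its domain also follow \cite{MR}. Balance laws in which the squared flux is bounded by energy times dissipation were studied abstractly by Gallay--Slijep\v{c}evi\'c \cite{GS}, and in codimension one the flux bound is the tilt-excess inequality of the relative entropy method of Fischer--Hensel--Laux--Simon \cite{FHLS}. Lemma~\ref{lem:volume} is Brakke's local volume estimate \cite[3.7]{Brakke}, \cite[Proposition~4.9]{Ecker}. Finally, paying for a flux by the time derivative of a weight is classical for wave equations and for parabolic equations \cite{Aronson}, and high powers of cutoffs are standard in the test function method \cite{MP}. Our contribution is the observation that the choice \eqref{eq:psi} reduces the global part of the proof to one pointwise inequality.

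\subsection{Rigidity of calibrated cones}

Singular minimal hypersurfaces can move under weak mean curvature flow; see, e.g., \cite{Motegi}. The main geometric result of Miura and Rupp says that no smooth flow can emerge from a singular \emph{calibrated} cone; we refer to \cite[Section~1.3]{MR} for the history. The terms in the following statement are defined in Sections~\ref{subsec:general} and \ref{sec:cone}.

\begin{theorem}[{\cite[Theorem~1.2]{MR}}]\label{thm:cone}
    Let $C$ be a calibrated cone in $\R^n$. A proper oriented mean curvature flow with oriented initial trace $(\|C\|,C)$ is stationary, and it parametrizes $C$ as a finite union of planes. A proper oriented self-expander having $C$ as a blow-down is a finite union of planes.
\end{theorem}

A cone satisfies \eqref{eq:poly} by scaling, and our proof allows sequential initial traces from the outset. Both assertions therefore follow directly from the energy identity.

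\subsection{Organization}

After fixing notation, we prove Theorem~\ref{thm:main} in Section~\ref{subsec:smooth} and extend it to singular calibrations and initial data in Section~\ref{subsec:general}. Section~\ref{sec:cone} contains the proof of Theorem~\ref{thm:cone}. No result of \cite{MR} is used.

\section{Energy dissipation identity}

\subsection{Preliminaries and notation}

Let $F$ be a proper oriented mean curvature flow. We set $\nu_t\coloneqq(F_t)_\#(e\,\vol)$, so that
\[
    0\le\nu_t\le2\mu_t,\qquad \nu_t(\R^n)=\E_\phi[F_t].
\]
A \emph{test function} is a function $\eta\in C^1(\R^n\times[0,T))$ that vanishes for $x$ outside a fixed compact set. We abbreviate $\mu_t(\eta)\coloneqq\int\eta(\cdot,t)\dd\mu_t$, and similarly for $\nu_t$. The gradient $\D$ and the exterior derivative $\dd$ act on the space variable only. In integrals over $M$, ambient quantities are evaluated along the flow.

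For a test function $\eta$ and a smooth $m$-form $\omega$ on $\R^n$, we have the classical first variation formulae
\begin{align}
    \frac{\dd}{\dd t}\int_M\eta\dd\vol
    &=\int_M\big(\partial_t\eta+\langle\D\eta,H\rangle-\eta|H|^2\big)\dd\vol,\label{eq:var_vol}\\
    \frac{\dd}{\dd t}\int_M\eta\,\omega(\tau)\dd\vol
    &=\int_M\big(\partial_t\eta\,\omega(\tau)+\dd(\eta\omega)(H\wedge\tau)\big)\dd\vol.\label{eq:var_form}
\end{align}
Indeed, if $\partial_tF=H+\dd F_t(Y)$, then $\partial_t\dd\vol=(\Div Y-|H|^2)\dd\vol$, and the terms containing $Y$ add up to $\Div(\eta Y)$; this gives \eqref{eq:var_vol}. For \eqref{eq:var_form}, use Cartan's formula $\partial_tF_t^*\alpha=F_t^*(\iota_{\partial_tF}\dd\alpha)+\dd F_t^*(\iota_{\partial_tF}\alpha)$ and $\partial_tF\wedge\tau=H\wedge\tau$. By properness, the divergence and the exact form have compact support, so they integrate to zero.

We also record the properties of the cutoff. For an integer $k\ge3$, the function $\eta=\psi_R^k$ is a test function of class $C^2$. It vanishes outside $B_R$, increases to $1$ as $R\to\infty$, and satisfies
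\begin{equation}\label{eq:cutoff}
    \partial_t\eta=-\frac kR\,\psi_R^{k-1},\qquad
    |\D\eta|\le\frac{2k}R\,\psi_R^{k-1},\qquad
    \D^2\eta\ge-\frac{2k}{R^2}\,\psi_R^{k-1}\,\mathrm{Id}.
\end{equation}

\subsection{The smooth case}\label{subsec:smooth}

In this subsection $F$ is smooth on $M\times[0,T)$ and $\phi$ is a calibration on $\R^n$. We define the \emph{flux} $J\coloneqq H-X$, where the vector $X$ is determined by
\[
    \langle a,X\rangle=(a^\flat\wedge\phi)(H\wedge\tau)\qquad\text{for all }a\in\R^n,
\]
with $a^\flat=\langle a,\cdot\rangle$. We begin with the local energy balance.

\begin{lemma}\label{lem:balance}
    For every test function $\eta$ and all $0\le s\le t<T$,
    \begin{equation}\label{eq:balance}
        \nu_t(\eta)+\int_s^t\!\int_M\eta|H|^2\dd\vol\dd r
        =\nu_s(\eta)+\int_s^t\!\int_M\big(e\,\partial_t\eta+\langle\D\eta,J\rangle\big)\dd\vol\dd r.
    \end{equation}
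    Moreover, at every point,
    \begin{equation}\label{eq:flux}
        |J|^2\le2e|H|^2.
    \end{equation}
\end{lemma}

\begin{proof}
    Since $\dd(\eta\phi)=\dd\eta\wedge\phi$, we obtain \eqref{eq:balance} by subtracting \eqref{eq:var_form} with $\omega=\phi$ from \eqref{eq:var_vol} and integrating in time.

    Given $a\in\R^n$, write $H\wedge\tau=|H|\,v_0\wedge\dots\wedge v_m$ with orthonormal vectors $v_i$, chosen so that $v_1,\dots,v_m\perp a$. Then
    \[
        \langle a,X\rangle=|H|\langle a,v_0\rangle\,\phi(v_1\wedge\dots\wedge v_m)\le|a||H|,
    \]
    so $|X|\le|H|$. As $H$ is normal, we also have $\langle H,X\rangle=\phi(\tau)|H|^2$. Hence $|H-X|^2\le2|H|^2-2\phi(\tau)|H|^2$, which is \eqref{eq:flux}.
\end{proof}

The first use of the cutoff bounds the volume at later times.

\begin{lemma}\label{lem:volume}
    If $0<t<T$ and $R\ge\max\{2m,4t\}$, then
    \begin{equation}\label{eq:volume}
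        \mu_t(B_{R/2})+\int_0^t\!\int_{F_r^{-1}(B_{R/2})}|H|^2\dd\vol\dd r\le8\mu_0(B_R).
    \end{equation}
\end{lemma}

\begin{proof}
    Let $\eta=\psi_R^3$. The divergence theorem gives $\int_M\langle\D\eta,H\rangle\dd\vol=-\int_M\tr_\tau\D^2\eta\dd\vol$, where $\tr_\tau$ is the trace over the tangent plane. By \eqref{eq:cutoff} and $R\ge2m$, we have $\partial_t\eta-\tr_\tau\D^2\eta\le0$. Thus \eqref{eq:var_vol} yields, for $s\le t$,
    \begin{equation}\label{eq:brakke}
        \mu_t(\eta)+\int_s^t\!\int_M\eta|H|^2\dd\vol\dd r\le\mu_s(\eta).
    \end{equation}
    Take $s=0$ and note that $\psi_R\ge\frac12$ on $B_{R/2}\times[0,t]$.
\end{proof}

The second use of the cutoff is the main step.

\begin{proposition}\label{prop:global}
    Suppose that $\E_\phi[F_0]<\infty$, and that for each $T'<T$ there is $d\ge0$ with
    \begin{equation}\label{eq:growth}
        \int_0^{T'}\nu_t(B_R)\dd t=O(R^d)\qquad\text{as }R\to\infty.
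    \end{equation}
    Then \eqref{eq:E} holds.
\end{proposition}

\begin{proof}
    Fix $T'<T$ and an integer $k>\max\{d,2\}$, and let $\eta=\psi_R^k$. By \eqref{eq:cutoff}, \eqref{eq:flux}, and Young's inequality,
    \begin{align*}
        e\,\partial_t\eta+\langle\D\eta,J\rangle
        &\le-\frac kR\,\psi_R^{k-1}e+\frac{2k}R\,\psi_R^{k-1}\sqrt{2e}\,|H|\\
        &\le\frac12\eta|H|^2+\frac kR\,\psi_R^{k-2}\Big(\frac{4k}R-\psi_R\Big)e.
    \end{align*}
    The last term vanishes outside $B_R$. It can be positive only where $\psi_R<4k/R$, so it is at most $(4k/R)^ke$. Therefore \eqref{eq:balance} with $s=0$ gives, for all $t\le T'$,
    \[
        \nu_t(\eta)+\frac12\int_0^t\!\int_M\eta|H|^2\dd\vol\dd r
        \le\E_\phi[F_0]+\Big(\frac{4k}R\Big)^k\int_0^{T'}\nu_r(B_R)\dd r.
    \]
    As $R\to\infty$, the error is $O(R^{d-k})$, and monotone convergence yields
    \[
        \E_\phi[F_t]+\frac12\int_0^t\!\int_M|H|^2\dd\vol\dd r\le\E_\phi[F_0]
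        \qquad\text{for all }t\le T'.
    \]
    Hence $e$, $|H|^2$, and $|J|\le e+|H|^2$ are integrable over $M\times(0,T')$. Since $|\partial_t\eta|+|\D\eta|\le3k/R$, the last integral in \eqref{eq:balance} tends to zero as $R\to\infty$, and we are left with
    \[
        \E_\phi[F_t]+\int_0^t\!\int_M|H|^2\dd\vol\dd r=\E_\phi[F_0].
    \]
    All terms are finite, so \eqref{eq:E} is the difference of the cases $t=t_2$ and $t=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Since $\nu_t\le2\mu_t$, Lemma~\ref{lem:volume} and \eqref{eq:poly} imply \eqref{eq:growth}, so Proposition~\ref{prop:global} applies.
\end{proof}

\subsection{A general version of the energy identity}\label{subsec:general}

We now pass to the singular setting of \cite{MR}. A \emph{coflat calibration} on an open set $U\subset\R^n$ is a calibration $\phi$ on $U\setminus S$, where $S$ is closed in $U$ and $\mathcal H^m(S)=0$. We extend $\phi$ by zero to $\R^n$. Two classical facts will be used.
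\begin{itemize}
    \item A coflat calibration satisfies $\dd\phi=0$ on $U$ in the sense of distributions \cite[Lemma~II.4.8]{HL}.
    \item A weak limit of locally integral $m$-cycles with locally uniformly bounded masses is a locally integral $m$-cycle (Federer--Fleming; see \cite[Theorem~27.3]{Simon}).
\end{itemize}
For $t>0$, let $\T_t$ be the locally integral cycle $\omega\mapsto\int_MF_t^*\omega$. Its mass measure satisfies $\|\T_t\|\le\mu_t$.

\begin{definition}\label{def:trace}
    A proper oriented mean curvature flow $F\colon M^m\times(0,T)\to\R^n$ has the \emph{oriented initial trace} $(\mu_0,\T_0)$ if, along some sequence $s_j\to0^+$, we have $\mu_{s_j}\rightharpoonup\mu_0$ as Radon measures and $\T_{s_j}\rightharpoonup\T_0$ as currents on $\R^n$.
\end{definition}

This asks less than \cite[Definition~2.1]{MR}, where the full limit $t\to0^+$ is taken. The measures $\mu_{s_j}$ are locally uniformly bounded. Hence, for every test function $\eta$ and smooth $m$-form $\omega$,
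\begin{equation}\label{eq:trace}
    \mu_{s_j}(\eta)\to\mu_0(\eta),\qquad
    \T_{s_j}\big(\eta(\cdot,s_j)\omega\big)\to\T_0\big(\eta(\cdot,0)\omega\big),
\end{equation}
and here continuity of $\eta$ would suffice in place of $C^1$. Moreover, $\T_0=\vec T_0\|\T_0\|$ is a locally integral cycle with $\|\T_0\|\le\mu_0$; in particular, $\|\T_0\|(S)=0$. As in \cite{MR}, the initial energy is defined by
\[
    \nu_0\coloneqq\mu_0-\phi(\vec T_0)\|\T_0\|,\qquad \E_\phi[F_0]\coloneqq\nu_0(\R^n).
\]
We still have $0\le\nu_0\le2\mu_0$.

\begin{theorem}\label{thm:general}
    Let $\phi$ be a coflat calibration on an open set $U\subset\R^n$. Let $F\colon M^m\times(0,T)\to\R^n$ be a proper oriented mean curvature flow with image in $U$ and with an oriented initial trace $(\mu_0,\T_0)$ such that $\mu_0(\R^n\setminus U)=0$ and $\E_\phi[F_0]<\infty$. Assume either \eqref{eq:poly}, or that \eqref{eq:growth} holds for each $T'<T$ with some $d=d(T')$. Then \eqref{eq:E} holds. In particular, $\E_\phi[F_t]\to\E_\phi[F_0]$ as $t\to0^+$.
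\end{theorem}

The first alternative contains \cite[Corollary~2.6]{MR}. The second contains \cite[Theorem~2.2]{MR}, whose hypothesis $\sup_{0<t\le T'}\sup_x\nu_t(B_1(x))<\infty$ gives \eqref{eq:growth} with $d=n$.

Flat convergence is avoided by the order of the limits in the proof: we go down to time zero while the calibration is still mollified, and remove the mollification afterwards.

\begin{proof}
    Lemma~\ref{lem:volume} remains true: take $s=s_j$ in \eqref{eq:brakke} and use \eqref{eq:trace}. Thus \eqref{eq:growth} holds under either assumption, and
    \begin{equation}\label{eq:integrable}
        \int_0^t\!\int_{F_r^{-1}(K)}(1+|H|^2)\dd\vol\dd r<\infty
        \qquad\text{for $t<T$ and compact }K\subset\R^n.
    \end{equation}
    The proof of Proposition~\ref{prop:global} uses, besides its hypotheses, only \eqref{eq:flux} and \eqref{eq:balance} with $s=0$. The estimate \eqref{eq:flux} is pointwise linear algebra and needs no regularity of $\phi$. It therefore suffices to prove \eqref{eq:balance} with $s=0$. Let $\eta$ be a test function that vanishes outside the compact set $K$.

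    Suppose first that $K\subset U$. The standard mollifications $\phi_\delta$ of $\phi$ satisfy $|\phi_\delta(\xi)|\le1$ for simple unit $\xi$, converge to $\phi$ pointwise on $U\setminus S$, and are closed near $K$ for small $\delta$. Hence the proof of Lemma~\ref{lem:balance} gives \eqref{eq:balance} for $\phi_\delta$ on $[s_j,t]$. By \eqref{eq:flux}, the spacetime integrands are bounded by a constant times $1+|H|^2$, uniformly in $\delta$, and they vanish outside $K$. By \eqref{eq:trace} and \eqref{eq:integrable}, we may let $j\to\infty$. We then let $\delta\to0$ by dominated convergence, since $S$ is a null set for $\|\T_0\|$ and for every $\mu_r$ with $r>0$. This proves \eqref{eq:balance} for $\phi$ with $s=0$.

    Now let $K$ be arbitrary. For $0<s<t$, properness shows that $K\cap F(M\times[s,t])$ is a compact subset of $U$. Multiplying $\eta$ by a function in $C_c^\infty(U)$ that equals $1$ near this set changes no term of \eqref{eq:balance}. So the first case, applied at the times $s$ and $t$, gives \eqref{eq:balance} on $[s,t]$. In view of \eqref{eq:integrable}, it remains to show that $\nu_{s_j}(\eta)\to\nu_0(\eta)$. For any $\rho\in C_c^\infty(U;[0,1])$, the first case on $[0,s_j]$ and \eqref{eq:integrable} give $\nu_{s_j}(\rho\eta)\to\nu_0(\rho\eta)$. Since $0\le\nu_t\le2\mu_t$ for all $t\ge0$, it follows from \eqref{eq:trace} that
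    \[
        \limsup_{j\to\infty}|\nu_{s_j}(\eta)-\nu_0(\eta)|\le4\mu_0\big((1-\rho)|\eta|\big).
    \]
    The right-hand side tends to zero as $\rho$ increases to the indicator function of $U$, because $\mu_0(\R^n\setminus U)=0$.
\end{proof}

\section{Application to calibrated cones}\label{sec:cone}

By a \emph{calibrated cone} we mean a locally integral $m$-cycle $C=\vec T_C\|C\|$ in $\R^n$ that is invariant under all dilations $x\mapsto\lambda x$, $\lambda>0$, and satisfies $\phi(\vec T_C)=1$ $\|C\|$-a.e.\ for some coflat calibration $\phi$ on $\R^n$. A \emph{self-expander} is an immersion $G$ with $G^\perp=H$. It has $C$ as a \emph{blow-down} if, for some $\lambda_j\to0^+$, the measures and currents induced by $\lambda_jG$ converge to $\|C\|$ and $C$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
    Let $F$ have the oriented initial trace $(\|C\|,C)$. Then $\E_\phi[F_0]=0$ and $\mu_0(B_R)=R^m\mu_0(B_1)$, so Theorem~\ref{thm:general} gives $H\equiv0$. By \eqref{eq:var_vol} and \eqref{eq:var_form}, $\mu_t$ and $\T_t$ do not depend on $t$, and thus equal $\|C\|$ and $C$.

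    It remains to check the standard fact that a smoothly immersed cone is flat. Fix $t>0$. The monotonicity identity for minimal submanifolds \cite[\S17]{Simon} reads
    \[
        \frac{\mu_t(B_R)}{R^m}-\frac{\mu_t(B_r)}{r^m}
        =\int_{\{r\le|F_t|<R\}}\frac{|F_t^\perp|^2}{|F_t|^{m+2}}\dd\vol,
        \qquad 0<r<R.
    \]
    The left-hand side vanishes, so $F_t=\dd F_t(Z)$ for a smooth vector field $Z$ on $M$. The flow $\Phi_\sigma$ of $Z$ satisfies $F_t\circ\Phi_\sigma=\exp(\sigma)F_t$ and is complete by properness. The second fundamental form therefore obeys $|A|(p)=\exp(\sigma)|A|(\Phi_\sigma(p))$. As $\sigma\to-\infty$, the point $\Phi_\sigma(p)$ stays in a compact set, whence $A\equiv0$. Each component of $M$ thus parametrizes a plane, which contains the origin since $F_t^\perp=0$. There are finitely many components because $\mu_t(B_1)<\infty$.

    If $G$ is a proper oriented self-expander with blow-down $C$, then $F_t=\sqrt{2t}\,G$ is a proper oriented mean curvature flow. It has the oriented initial trace $(\|C\|,C)$ along $s_j=\lambda_j^2/2$, so the first assertion applies.
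\end{proof}

\end{document}
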